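# Storing Quantum Information in a generalised Dicke Model without Equal Detuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a system of $N$ three-level atoms coupled to one field mode, an SU(2) rotation is known to isolate one atomic level when two levels are degenerate. We show that, once the degeneracy is lifted, the fidelity of this reduction tends to zero with $N$ in the collective region, and we find the only angle for which it does not. With this angle the *total* population of the isolated level is bounded independently of $N$, for all low-energy states and all times. The result holds in the $V$-, $\Lambda$- and $\Xi$-configurations, except on the first-order part of the separatrix, and does not use the rotating wave approximation. In the $V$-configuration the bound is also uniform in the dipolar strengths, the critical line included: a 20% difference between the transition frequencies leaves a ground-state fidelity above 99% for any number of atoms. Bounds independent of $N$ are also proved for the dynamics and the spectrum of the effective two-level model.

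## 1. Introduction

The Dicke model [1] describes matter as a collection of two-level systems. Real and artificial atoms have more levels, so the use of the model for quantum information depends on knowing when the additional levels stay empty.

Morris and Shore [2] showed that two coupled degenerate manifolds split, after a change of basis, into two-level systems and uncoupled (dark) states. In [3], López-Peña, Cordero, Nahmad-Achar and Castaños applied such a rotation to the three-level Dicke model and proposed it as a way of storing and retrieving information. Their reduction is exact for the $\Lambda$- and $V$-configurations at equal detuning, and does not apply to the $\Xi$-configuration. Away from equal detuning they found numerically, for the ground state of one atom, that the isolated level remains almost empty.

Non-degenerate levels have been considered in several other works. In [4, 5] the Morris–Shore transformation was extended approximately to small splittings, and conditions for exact dark states are given in [6]. A single emitter with nearly degenerate levels was studied in [7] within the rotating wave approximation, and in [8] without it. The latter work leaves open a detailed quantitative account of the effect of the splittings on the spectrum and the dynamics.

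For many atoms, the phase diagrams of three-level models are known from mean-field methods [9–11]. Rigorous coherent-state bounds go back to Hepp and Lieb [12], and in [13] such bounds were combined with an operator inequality to estimate the photon number across the transition of the Rabi model. For mean-field Bose gases with a non-degenerate minimiser, the fluctuations around the condensate are known to be of order one [14, 15]. This non-degeneracy fails at a critical point.

In this paper we remove the condition of equal detuning. We keep the rotation of [3], but choose its angle so that the isolated level is orthogonal to the mean-field atomic state. That state is known [9]. What is new, to our knowledge, is a non-perturbative estimate of the error of the resulting reduction which is independent of the number of atoms and remains valid at the continuous phase transition. We also prove that no other angle has this property in the collective region.

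Section 2 fixes the model, Section 3 gives the rotation, and Section 4 states the bounds and their consequences. Conclusions follow in Section 5. The proofs, and an extension to more levels and modes, are in the appendices.

## 2. Generalised Dicke Model

In each configuration one level $c$ is coupled to the other two, $j<k$, which are not coupled to each other (Table 1). We take $\omega_1\le\omega_2\le\omega_3$, write $\omega_{lm}=|\omega_l-\omega_m|$, and measure the atomic energies from level $c$, so that $e_j=\omega_j-\omega_c$ and $e_k=\omega_k-\omega_c$.

**Table 1.** Parameters of the three configurations.

| Conf. | $c$ | $j,k$ | $e_j$ | $e_k$ | $\delta=e_k-e_j$ | $\mu_j,\mu_k$ |
|---|---|---|---|---|---|---|
| $V$ | 1 | 2, 3 | $\omega_{21}$ | $\omega_{31}$ | $\omega_{32}$ | $\mu_{12},\mu_{13}$ |
| $\Xi$ | 2 | 1, 3 | $-\omega_{21}$ | $\omega_{32}$ | $\omega_{31}$ | $\mu_{12},\mu_{23}$ |
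| $\Lambda$ | 3 | 1, 2 | $-\omega_{31}$ | $-\omega_{32}$ | $\omega_{21}$ | $\mu_{13},\mu_{23}$ |

The dipolar strengths are written $\mu_j=\mu\cos\theta$ and $\mu_k=\mu\sin\theta$. We assume $\delta>0$ and $\mu_j,\mu_k>0$. Signs can be absorbed in the basis, and a level decouples exactly if one of these three numbers vanishes. Define

$$|b\rangle=\cos\theta|j\rangle+\sin\theta|k\rangle,\qquad |d\rangle=-\sin\theta|j\rangle+\cos\theta|k\rangle .$$

Up to a constant, the Hamiltonian of [3] is ($\hbar=1$)

$$H=\Omega\,a^\dagger a+\sum_{i=1}^N h_i(X),\qquad X=\frac{\mu}{\sqrt N}(a+a^\dagger), \tag{1}$$

where, in the basis $|c\rangle,|b\rangle,|d\rangle$,

$$h(x)=\begin{pmatrix}0&-x&0\\-x&e_b&\lambda\\0&\lambda&e_d\end{pmatrix},\qquad
\begin{aligned}e_b&=e_j\cos^2\theta+e_k\sin^2\theta,\\ e_d&=e_j\sin^2\theta+e_k\cos^2\theta,\\ \lambda&=\delta\sin\theta\cos\theta .\end{aligned} \tag{2}$$

We shall use $e_b+e_d=e_j+e_k$ and $\lambda^2=e_be_d-e_je_k=(e_d-e_j)(e_k-e_d)$.

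The spectrum $E_0\le E_1\le\dots$ of $H$ is discrete. Its off-diagonal elements in the bare product basis are non-positive, so a ground state can be chosen with non-negative coefficients and then symmetrised over the atoms. One may therefore work either in the full tensor product or, as in [3], in its symmetric subspace.

Put $\gamma=4\mu^2/\Omega$, and let $-\sigma(x)$ be the lowest eigenvalue of $h(x)$. The mean-field energy per atom is $-t_0$, where

$$t_0=\max_x\,[\sigma(x)-x^2/\gamma]. \tag{3}$$

Let $x_*\ge0$ be a maximiser, and set $s=\sigma(x_*)$. The normal region has $x_*=0$ and $s=t_0=\max(0,-e_j)$. In the collective region $x_*>0$, and $s$ is the largest root of

$$2s+e_b-\frac{\lambda^2e_d}{(s+e_d)^2}=\gamma \tag{4}$$

(cf. Appendix A). The maximiser is unique, except possibly on the arc

$$\Omega|e_j|=4\mu_j^2+\big(2\mu_k-\sqrt{\Omega\delta}\big)^2,\qquad 2\mu_k\ge\sqrt{\Omega\delta}\qquad(\Lambda\text{ and }\Xi\text{ only}). \tag{5}$$

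This is the first-order part of the separatrix of [3, 9], together with its end point. We exclude this arc unless otherwise stated. Nothing is excluded in the $V$-configuration.

## 3. Model Hamiltonians

Let $A_{lm}=\sum_i|l\rangle\langle m|_i$. The rotation $U(\alpha)=\exp[\alpha(A_{jk}-A_{kj})]$ takes the states

$$|u\rangle=\cos\alpha|j\rangle+\sin\alpha|k\rangle,\qquad |z\rangle=-\sin\alpha|j\rangle+\cos\alpha|k\rangle$$

into $|j\rangle$ and $|k\rangle$, respectively. The choice of [3] is $\alpha=\theta$, which cancels the coupling of $|z\rangle$ to the field and leaves the one-body term $\lambda$. We choose instead

$$\boxed{\ \tan\alpha=\frac{\mu_k}{\mu_j}\,\frac{s+e_j}{s+e_k}\ }\qquad\text{that is,}\qquad \alpha=\theta-\varphi,\quad \tan\varphi=\frac{\lambda}{s+e_d}. \tag{6}$$

Since $s+e_d\ge e_d-e_j>0$, we have $0<\varphi<\pi/2$. Substituting $|z\rangle=\cos\varphi|d\rangle+\sin\varphi|b\rangle$ in (2) gives, for every $x$,

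$$h(x)|z\rangle=e_d|z\rangle+\sin\varphi\,|v(x)\rangle,\qquad |v(x)\rangle:=(h(x)+s)|b\rangle . \tag{7}$$

The level $|z\rangle$ now has both a field coupling and a one-body coupling. By (7), the two cancel on the lowest eigenvector of $h(\pm x_*)$, so only fluctuations can populate this level.

Let $N_z=\sum_i|z\rangle\langle z|_i$, and let $P$ be the projector onto $N_z=0$. The effective Hamiltonian is $H_2=PHP$, acting on the range of $P$. After the rotation it is the two-level Dicke model

$$\Omega\,a^\dagger a+(e_j\cos^2\alpha+e_k\sin^2\alpha)A_{jj}-\frac{\mu\cos\varphi}{\sqrt N}(a+a^\dagger)(A_{cj}+A_{jc}). \tag{8}$$

Storage and retrieval proceed as in [3]. The rotation $U(\alpha)$ stores a state $\Psi$ in the pair of levels $c\rightleftharpoons j$, and a further $U(-\pi/2)$ transfers it to $c\rightleftharpoons k$. If the component with atoms in the isolated level is discarded, the probability of success and the fidelity of the retrieved state are both equal to

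$$F(\Psi)=\|P\Psi\|^2\ge1-\langle N_z\rangle_\Psi . \tag{9}$$

The quantity to be controlled is thus the total population $\langle N_z\rangle$. A small population per atom is not sufficient.

Our estimates rest on an inequality between $3\times3$ matrices. By (3), the matrix $W(x):=h(x)+t_0+x^2/\gamma$ is positive semidefinite. In Appendix A we prove that

$$|v(x)\rangle\langle v(x)|\le C\,W(x)\qquad\text{for all real }x, \tag{10}$$

with the finite constant $C$ of Table 2.

**Table 2.** The constant in (10).

| Case | $C$ |
|---|---|
| $V$, all dipolar strengths | $2s+e_b$ |
| $\Xi$, collective region, $e_d\ge0$ | $2s+e_b$ |
| $\Lambda$ or $\Xi$, collective region, $e_d<0$ | $2s+e_b-\dfrac{t_0\,e_d\tan^2\varphi}{t_0+e_d\sec^2\varphi}$ |
| $\Lambda$ or $\Xi$, normal region | supremum over $t>t_0$ of the rational function (A.2) |

The results are expressed through two positive energies, neither of which depends on $N$:

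$$\eta=C\sin^2\varphi,\qquad g=e_d+\max\{0,\,-e_j,\,t_0-\Omega/2\}. \tag{11}$$

## 4. Analytical Results

Statements (I)–(III) below hold for every $N\ge1$ and are proved in Appendix B. They remain true if $\eta$ is replaced by a larger number or $g$ by a smaller one. Statement (IV) is proved in Appendix C.

### 4.1. Level population

Let $\mathcal S_\varepsilon$ be the span of the eigenstates of $H$ with energy at most $E_0+\varepsilon$.

**(I)** *If $0\le\varepsilon<g$, every normalised $\Psi\in\mathcal S_\varepsilon$ satisfies*

$$1-F(\Psi)\le\langle N_z\rangle_\Psi\le n(\varepsilon):=\frac{\eta\,(\varepsilon+\Omega/2)}{(g-\varepsilon)^2}. \tag{12}$$

The space $\mathcal S_\varepsilon$ is invariant under the evolution, so (12) holds at all times. Being an operator bound on $\mathcal S_\varepsilon$, it also holds when the stored state is entangled with an external system. In the collective region $E_1-E_0\to0$ as $N\to\infty$ (Appendix C), so for any $\varepsilon>0$ and large $N$ this space contains at least a qubit.

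In the $V$-configuration one has $g\ge\omega_{21}$ and $\eta\le\omega_{32}^2/(4\omega_{21})$, by (A.5). Hence

$$\langle N_z\rangle_\Psi\le\frac{\omega_{32}^2\,(\varepsilon+\Omega/2)}{4\,\omega_{21}(\omega_{21}-\varepsilon)^2}\qquad\text{for all }N,\ \mu_{12},\ \mu_{13}\text{ and }\varepsilon<\omega_{21}. \tag{13}$$

As $\omega_{32}\to0$ we recover the exact isolation of [3]. The example considered there has $\omega_{21}=0.8$ and $\omega_{31}=\Omega=1$. For its ground state, (13) gives $\langle N_z\rangle\le5/512$, and therefore $F>0.99$ for any number of atoms over the whole phase diagram.

In all three configurations the error becomes small at strong coupling, however large $\delta$ may be. As $\mu\to\infty$ at fixed $\theta$, equations (3) and (4) give $t_0=\gamma/4+O(1)$ and $s=\gamma/2+O(1)$. Then $\eta\sim4\lambda^2/\gamma$ and $g\sim\gamma/4$, so that

$$n(0)\sim\frac{\lambda^2\Omega^4}{2\mu^6}. \tag{14}$$

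The method therefore applies to the $\Xi$-configuration as well.

The angle (6) cannot be replaced by any other.

**(IV)** *Fix a point in the collective region of any configuration, or in the normal region of $\Lambda$ or $\Xi$. Let $z'$ and $P'$ be defined by a fixed angle $\alpha'\ne\alpha\pmod\pi$. For any sequence of normalised symmetric states $\Psi_N$ with $\langle H\rangle-E_0$ bounded,*

$$\lim_{N\to\infty}\frac{\langle N_{z'}\rangle}{N}>0,\qquad \lim_{N\to\infty}\|P'\Psi_N\|^2=0. \tag{15}$$

In particular this applies to $\alpha'=\theta$, for every $\delta>0$. In these regions, the high fidelity observed in [3] for one atom is lost for many atoms unless the angle is corrected.

*Remark:* The power $\omega_{32}^2$ in (13) is optimal. Already for one atom, every angle leaves a ground-state population of at least a constant times $\omega_{32}^2$ as $\omega_{32}\to0$ (Appendix C). We do not claim that the prefactor is optimal: for one atom, the value $4\times10^{-4}$ reported in [3] is well below our bound.

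### 4.2. Dynamics and spectrum

The two-level model (8) also reproduces the evolution, and here $\varepsilon$ need not be smaller than $g$.

**(II)** *If $\Phi=P\Phi$ is normalised and $\langle H\rangle_\Phi\le E_0+\varepsilon$, then for every time $\tau$*

$$\big\|e^{-iH\tau}\Phi-e^{-iH_2\tau}\Phi\big\|\le|\tau|\sqrt{\eta\,(\varepsilon+\Omega/2)} . \tag{16}$$

This compares the complete states of the field and the $N$ atoms, on a time scale that does not shrink with $N$.

**(III)** *Let $E^{(2)}_0\le E^{(2)}_1\le\dots$ be the eigenvalues of $H_2$. If $\varepsilon=E_m-E_0<g$ and $n=n(\varepsilon)<1$, then*

$$0\le E^{(2)}_m-E_m\le4(g+\eta)\,\frac{n}{1-n}. \tag{17}$$

These are total energies. In the $V$-configuration their error is of order $\omega_{32}^2$, uniformly in $N$ and in the dipolar strengths.

### 4.3. Phase Diagram

At every point, including the arc (5) with either maximiser, Appendix B gives

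$$-Nt_0-\Omega/2\le E_0\le E^{(2)}_0\le-Nt_0. \tag{18}$$

The full and the reduced models thus have the same limiting energy per atom as a function of $(\mu_j,\mu_k)$. In the thermodynamic limit they have the same separatrix and the same orders of transition.

This fails if one discards the level isolated by the angle $\theta$. In the $V$-configuration the resulting two-level model is critical at $\gamma=e_b$. The true separatrix is $\gamma=e_b-\lambda^2/e_d$, which is the ellipse [9]

$$\frac{4\mu_{12}^2}{\Omega\,\omega_{21}}+\frac{4\mu_{13}^2}{\Omega\,\omega_{31}}=1 .$$

There is no conflict with the invariance discussed in [3], which concerns the rotated Hamiltonian with all three levels retained.

## 5. Conclusions

Storing information by a rotation does not require equal detuning. With the angle (6), the three-level Dicke model reduces to a two-level one, with errors in population, dynamics and low-lying spectrum that are bounded independently of the number of atoms. In the collective region, any other fixed angle gives a fidelity that tends to zero.

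For the $V$-configuration the bounds are uniform over the phase diagram, and they extend to any number of excited levels and field modes (Appendix D). For $\Lambda$ and $\Xi$ they are finite off the arc (5) and small at strong coupling, but they need not be small in the normal region or near that arc. Losses have not been considered.

## Appendix A. The one-atom inequality

Write $t=t_0+x^2/\gamma\in[t_0,\infty)$, so that $W=h(x)+t$. From (2),

$$\det W=D(t):=t(t+e_j)(t+e_k)-\gamma(t-t_0)(t+e_d). \tag{A.1}$$

This monic cubic is non-negative on $[t_0,\infty)$. Its zeros there correspond to the maximisers in (3), and in particular $D(s)=0$.

Where $W>0$, the Cauchy–Schwarz inequality gives $|v\rangle\langle v|\le\langle v|W^{-1}|v\rangle\,W$. We have $|v\rangle=[W-(t-s)]|b\rangle$ and $\langle b|W^{-1}|b\rangle=t(t+e_d)/D(t)$, so

$$\langle v|W^{-1}|v\rangle=\mathcal C(t):=2s+e_b-t+\frac{(t-s)^2\,t\,(t+e_d)}{D(t)}. \tag{A.2}$$

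It suffices to bound $\mathcal C(t)$. At the finitely many $x$ where $W$ is singular, (10) then follows by continuity.

*Normal region of $V$.* If $x=0$ is a maximiser, then $s=t_0=0$, and $D\ge0$ near $t=0$ requires $\gamma\le e_je_k/e_d$. Under this condition,

$$D(t)\ge t^2\Big(t+e_d+\frac{\lambda^2}{e_d}\Big)\ge t^2(t+e_d). \tag{A.3}$$

Hence $\mathcal C(t)\le e_b=2s+e_b$. Conversely, if $\gamma\le e_je_k/e_d$, the same calculation shows that $h(x)+x^2/\gamma$ has non-negative determinant. Its block on the levels $j,k$ is positive definite, so the matrix is positive semidefinite and $t_0=0$. This identifies the separatrix quoted in Section 4.3.

*Finiteness.* The last term of (A.2) is $t+O(1)$ at infinity. Therefore $\mathcal C$ is bounded if $s$ is the only zero of $D$ in $[t_0,\infty)$ and has order at most two. Interior zeros have even order, so this can fail only if

$$D(t)=(t-t_0)(t-t_2)^2,\qquad t_2\ge t_0 .$$

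In that case $x=0$ is a maximiser, and for $V$ this form of $D$ is ruled out by (A.3). For $\Lambda$ and $\Xi$ we then have $t_0=-e_j$. With $y=t+e_j$ and $\gamma_l=4\mu_l^2/\Omega$,

$$D=y\,\big[y^2+(|e_j|+\delta-\gamma_j-\gamma_k)\,y+\delta(|e_j|-\gamma_j)\big].$$

The bracket has a double root $y\ge0$ only if $\sqrt{\gamma_k}=\sqrt\delta+\sqrt{|e_j|-\gamma_j}$, which is (5). Off this arc, $x_*$ is unique and $C$ is finite.

*Collective region.* Here $s>t_0$, so $D(t)=(t-s)^2(t-t_1)$, with $t_1<t_0$ off the arc. From (A.1), $D(-e_d)=e_d\lambda^2$, which gives $t_1=-e_d\sec^2\varphi$. The sum of the roots is $2s+t_1=\gamma-e_b-e_d$, and this is (4).

Equation (4) is the condition for $D(t)/(t+e_d)$ to be stationary. This function has a positive derivative for $t>s$, so $s$ is the largest root.

Substitution in (A.2) yields

$$\mathcal C(t)=2s+e_b-\frac{t\,e_d\tan^2\varphi}{t+e_d\sec^2\varphi}. \tag{A.4}$$

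For $e_d\ge0$ this is at most $2s+e_b$. For $e_d<0$ it decreases with $t$ and is largest at $t_0$. This completes Table 2.

*Uniform constant for $V$.* Since $e_b,e_d\le e_k$, we have $(2s+e_b)e_d^2\le e_k(s+e_d)^2$. Also $\lambda^2/e_d^2=(1-e_j/e_d)(e_k/e_d-1)$ is a quadratic in $1/e_d$ whose maximum is $\delta^2/(4e_je_k)$. Thus

$$\eta\le\frac{(2s+e_b)\lambda^2}{(s+e_d)^2}\le\frac{e_k\lambda^2}{e_d^2}\le\frac{\delta^2}{4e_j}. \tag{A.5}$$

## Appendix B. Bounds for $N$ atoms

*Energy estimates.* Dropping the square of the momentum quadrature gives

$$\Omega\,a^\dagger a\ge NX^2/\gamma-\Omega/2 . \tag{B.1}$$

Hence $H\ge\sum_iW_i(X)-Nt_0-\Omega/2$.

Let $|f_\pm\rangle$ be the lowest eigenvector of $h(\pm x_*)$. Equation (7) gives $(s+e_d)\langle z|f_\pm\rangle=0$. The product of $|f_+\rangle^{\otimes N}$ and the coherent state of real amplitude with $\langle X\rangle=x_*$ therefore lies in the range of $P$. Its energy is $N(x_*^2/\gamma-s)=-Nt_0$. This proves (18), and also

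$$0\le\sum_iW_i(X)\le H-E_0+\Omega/2 . \tag{B.2}$$

In the representation where $X$ is diagonal, (10) applies pointwise. Thus every normalised $\Psi$ of finite mean energy satisfies

$$\sin^2\varphi\sum_i\big\|\langle v(X)|_i\Psi\big\|^2\le\eta\,\big(\langle H\rangle_\Psi-E_0+\Omega/2\big). \tag{B.3}$$

Here $\langle\cdot|_i\Psi$ is the partial scalar product on atom $i$, a vector in the space of the field and the other atoms.

Let $H^{(i)}=H-h_i(X)$, acting on that space, and let $E'$ be its lowest eigenvalue. Adding an atom in level $c$ or $j$ to its ground state shows that $E_0\le E'+\min(0,e_j)$. Moreover, (B.1) and $W\ge0$ give $E'\ge-(N-1)t_0-\Omega/2$, while $E_0\le-Nt_0$. Together these yield

$$H^{(i)}+e_d\ge E_0+g . \tag{B.4}$$

*Proof of (I).* We adapt the argument of the Davis–Kahan theorem [16]. Let $Q$ project onto the finite-dimensional space $\mathcal S_\varepsilon$. Let $\Psi\in\mathcal S_\varepsilon$ be a normalised eigenvector of $QN_zQ$ with the largest eigenvalue $\nu$. Since $(H-E_0-\varepsilon)\Psi\in\mathcal S_\varepsilon$,

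$$\langle N_z\Psi,(H-E_0-\varepsilon)\Psi\rangle=\nu\,\langle\Psi,(H-E_0-\varepsilon)\Psi\rangle\le0 .$$

Put $\xi_i=\langle z|_i\Psi$, so that $\sum_i\|\xi_i\|^2=\nu$. By (7), the left-hand side equals

$$\sum_i\big\langle\xi_i,(H^{(i)}+e_d-E_0-\varepsilon)\xi_i\big\rangle+\sin\varphi\sum_i\big\langle\xi_i,\langle v(X)|_i\Psi\big\rangle .$$

By (B.4), (B.3) and the Cauchy–Schwarz inequality, this is at least

$$(g-\varepsilon)\,\nu-\sqrt{\nu\,\eta\,(\varepsilon+\Omega/2)} .$$

Hence $\nu\le n(\varepsilon)$. Together with $1-P\le N_z$, this proves (12).

*Proof of (II).* For $\Phi=P\Phi$, equation (7) gives

$$(1-P)H\Phi=\sin\varphi\sum_i|z\rangle_i\langle v(X)|_i\Phi .$$

In the $i$-th term, atom $i$ is the only one in $|z\rangle$, so the terms are orthogonal. For normalised $\Phi$, (B.3) then gives

$$\|(1-P)H\Phi\|^2\le\eta\,\big(\langle H\rangle_\Phi-E_0+\Omega/2\big). \tag{B.5}$$

The state $\Phi(\tau)=e^{-iH_2\tau}\Phi$ stays in the range of $P$, and its mean energy $\langle H\rangle=\langle H_2\rangle$ is constant. Duhamel's formula bounds the left-hand side of (16) by $\big|\int_0^\tau\|(1-P)H\Phi(\tau')\|\,d\tau'\big|$, and (B.5) finishes the proof.

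*Proof of (III).* The lower bound follows from the min–max principle, since $H_2$ is a compression of $H$.

For the upper bound, $n<1$ implies that $P$ is injective on the span of the first $m+1$ eigenvectors of $H$. Take $\Psi$ in this span with $\Phi=P\Psi$ normalised, and put $\Phi'=(1-P)\Psi$. By (I), $\|\Phi'\|^2\le r:=n/(1-n)$.

Let $\Delta=\langle H\rangle_\Phi-E_m$. We expand $\langle\Psi,(H-E_m)\Psi\rangle\le0$ and use (B.5) and $H-E_m\ge-\varepsilon$, to obtain

$$\Delta\le2\sqrt{r\eta\,(\varepsilon+\Omega/2+\Delta)}+\varepsilon r .$$

Suppose $\Delta\ge0$. We have $\eta(\varepsilon+\Omega/2)\le r(g-\varepsilon)^2$ and $2\sqrt{r\eta\Delta}\le2r\eta+\Delta/2$, so

$$\Delta\le2r(g-\varepsilon)+2r\eta+\Delta/2+\varepsilon r .$$

Thus $\Delta\le4r(g+\eta)$ throughout an $(m+1)$-dimensional subspace of the range of $P$. The min–max principle gives (17).

## Appendix C. Fidelity for other angles

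*Proof of (IV).* If $x_*>0$, the matrix $h(\pm x_*)$ is tridiagonal with non-zero off-diagonal entries. Its eigenvalues are then simple, and $|c\rangle$ is not an eigenvector. In the normal region of $\Lambda$ or $\Xi$, the lowest eigenvalue is also simple, with $|f_\pm\rangle=|j\rangle=|u\rangle$.

In both cases $|f_\pm\rangle$ lie in the span of $|c\rangle$ and $|u\rangle$, have a non-zero component on $|u\rangle$, and differ only in the sign of the component on $|c\rangle$. Therefore

$$p:=|\langle z'|f_\pm\rangle|^2=|\langle u|f_+\rangle|^2\sin^2(\alpha-\alpha')>0 .$$

Let $G(x)$ project onto $|f_+\rangle$ for $x\ge0$ and onto $|f_-\rangle$ for $x<0$, and fix $\zeta>0$. On each closed half-line, consider the pairs formed by a point $x$ and a unit vector whose weight outside the corresponding $|f_\pm\rangle$ is at least $\zeta$. On this closed set $\langle W(x)\rangle$ is continuous, strictly positive, and tends to infinity with $|x|$. It thus has a positive minimum, and there is a constant $M$ with

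$$1-G(x)\le\zeta+M\,W(x)\qquad\text{for all }x. \tag{C.1}$$

By (B.2) and the symmetry of $\Psi_N$, $\langle W_1(X)\rangle=O(1/N)$. Since $\zeta$ is arbitrary, $q_N:=\langle1-G_1(X)\rangle\to0$. It follows that $\langle N_{z'}\rangle/N\to p$.

The projectors $G_i(X)$ commute, and $P'$ is dominated by the projector that excludes $|z'\rangle$ on the first $l$ atoms only. Splitting $\Psi_N$ with the projector $G_1\cdots G_l$ gives

$$\|P'\Psi_N\|\le(1-p)^{l/2}+\sqrt{l\,q_N}.$$

Letting first $N\to\infty$ and then $l\to\infty$ proves (15).

*The lowest doublet.* Let $x_*>0$. The argument leading to (C.1) also gives $x_*^2-x^2\le\zeta+MW(x)$, so $\liminf\langle X^2\rangle\ge x_*^2$ in the ground state. Choose a ground state $\Psi_0$ of definite parity $(-1)^{a^\dagger a+A_{cc}}$. Then $X\Psi_0$ is orthogonal to it, and

$$E_1-E_0\le\frac{\langle[X,[H,X]]\rangle}{2\langle X^2\rangle}=\frac{\Omega\mu^2}{N\langle X^2\rangle}\longrightarrow0 .$$

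*Optimality of the power in (13).* Take $N=1$ in the $V$-configuration. Let $\psi_c,\psi_b,\psi_d$ be the field components of the ground state, and put $K=\Omega a^\dagger a-E_0$, which is strictly positive because $E_0<0$. The eigenvalue equation gives $\psi_d=-\lambda T\psi_b$, with $T=(K+e_d)^{-1}$.

The least population attainable by a rotation is the smaller eigenvalue of the Gram matrix of $\psi_b$ and $\psi_d$. The trace of this matrix is at most one, so that eigenvalue is at least the determinant,

$$\lambda^2\big(\|\psi_b\|^2\|T\psi_b\|^2-\langle\psi_b,T\psi_b\rangle^2\big).$$

Let $\delta\to0$ with $e_j,\mu_j,\mu_k,\Omega$ fixed. The ground states have bounded mean photon number, so every sequence of them has a subsequence converging to a ground state of the model with $\delta=0$. In the limit, the bracket vanishes only if $\psi_b$ is a multiple of a Fock state $|l\rangle$.

The limiting equations are $K\psi_c=X\psi_b$ and $(K+e_j)\psi_b=X\psi_c$. They exclude $\psi_b=0$, and they would force $\psi_b\propto|l\rangle$ to have a component on $|l+2\rangle$. The bracket therefore stays bounded away from zero, while $\lambda$ is proportional to $\delta$.

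## Appendix D. More levels and more modes

*Levels.* Let $|c\rangle$ be the lowest level, coupled to a unit vector $|b\rangle$ in an excited space of any finite dimension. Let the excited-state Hamiltonian $h_e$ have its spectrum in $[e_-,e_+]$, with $e_->0$. Let $Z$ project onto the excited states orthogonal to $|b\rangle$, and define

$$e_b=\langle b|h_e|b\rangle,\qquad h_d=Zh_eZ,\qquad|\ell\rangle=Zh_e|b\rangle,\qquad|w\rangle=(s+h_d)^{-1}|\ell\rangle .$$

On the range of $Z$ we have $h_d\ge e_-$. Also $\|\ell\|\le(e_+-e_-)/2$, because $\|\ell\|^2$ is the variance of $h_e$ in $|b\rangle$. The retained levels are $|c\rangle$ and $|u\rangle\propto|b\rangle-|w\rangle$.

Taking a Schur complement gives $\langle b|W^{-1}|b\rangle=t/R(t)$, where

$$R(t)=t(t+e_b)-t\,\langle\ell|(t+h_d)^{-1}|\ell\rangle-\gamma(t-t_0).$$

On $[t_0,\infty)$ we have $R\ge0$, $R(s)=0$ and $R''=2+2\langle\ell|h_d(t+h_d)^{-3}|\ell\rangle\ge2$. Hence $R(t)\ge(t-s)^2$, and the calculation leading to (A.2) gives (10) with $C=2s+e_b$.

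The operator $L=Z+|w\rangle\langle b|$ satisfies the analogue of (7),

$$L\,h(x)=h_dL+|w\rangle\langle v(x)| .$$

Its kernel is spanned by $|c\rangle$ and $|u\rangle$, and $LL^\dagger\ge Z$. Thus $L^\dagger L$ dominates the projector onto the discarded levels.

Appendix B now applies with $L$ in place of $\langle z|$, with $\sum_i(L^\dagger L)_i$ in place of $N_z$, and with $\|w\|$ in place of $\sin\varphi$ in the estimates. Statements (I)–(III) follow for the total population of all the discarded levels, with

$$g=e_-,\qquad\eta=(2s+e_b)\|w\|^2\le\frac{e_+(e_+-e_-)^2}{4e_-^2}.$$

These bounds do not depend on the number of levels.

*Modes.* Suppose that finitely many modes couple through the same atomic operator, so that

$$H_f=\sum_l\Omega_la_l^\dagger a_l,\qquad X=\frac{B+B^\dagger}{\sqrt N},\qquad B=\sum_l\kappa_la_l ,$$

with real $\kappa_l$. Define $\gamma=4\sum_l\kappa_l^2/\Omega_l$ and $\Omega=4\sum_l\kappa_l^2/\gamma$. The inequalities $B^\dagger B\le\gamma H_f/4$ and $NX^2\le4B^\dagger B+2\sum_l\kappa_l^2$ give (B.1) for $H_f$. The coherent state with amplitudes $2\sqrt N x_*\kappa_l/(\gamma\Omega_l)$ has $\langle X\rangle=x_*$ and field energy $Nx_*^2/\gamma$. These are the only field estimates used in Appendix B, so (I)–(III) and (18) hold unchanged.
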